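\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Complex geodesics in nilpotent covers of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a nilpotent cover of a compact arithmetic ball quotient,
the closure of a complex totally geodesic submanifold is again such a
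submanifold. For hyperplanes arithmeticity is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\BB$ be the complex hyperbolic space of dimension $n\geq2$, and let
$G=PU(n,1)$. By a \emph{subspace} we mean a complete complex totally geodesic
submanifold of $\BB$ of positive dimension. Those of dimension $1$ and $n-1$
are the complex geodesics and the hyperplanes. If $\Gamma$ is a lattice of $G$,
it follows from a theorem of M.~Ratner \cite{Ra} that the closure of the image
of a subspace in $\Gamma\bs\BB$ is the image of a subspace. See also \cite{Sh}
for real hyperbolic manifolds. How far this rigidity extends to infinite volume
is an open problem, surveyed in \cite{Oh}.

C.~McMullen, A.~Mohammadi and H.~Oh \cite{MMO1,MMO2} showed that a plane in a
convex cocompact hyperbolic $3$-manifold can have a fractal closure, and proved
rigidity in the acylindrical case. Their theorem was extended in \cite{BO,LO}.
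These results concern geometrically finite real hyperbolic manifolds. In the
other rank one spaces, \cite{LO2} treats the submanifolds contained in the
convex core of a geometrically finite manifold. The simplest geometrically
infinite manifolds are the abelian covers of compact ones. Much is known about
their horospheres \cite{OP,FLM}, whose closures can be fractal. For orbits of
a semisimple group, the closest result we know is that of W.~Pan
\cite[Appendix]{Pa}, on the product of a compact surface and an abelian cover.
Here we solve the problem for a class of geometrically infinite complex
hyperbolic manifolds, in every dimension and codimension.

\begin{definition}
Let $\Gamma_0$ be a torsion free cocompact lattice of $G$, and let
$\Sigma_0=\Gamma_0\bs\BB$.

(1) $\Sigma=\Gamma\bs\BB$ is a \emph{nilpotent cover} of $\Sigma_0$ if $\Gamma$
is normal in $\Gamma_0$ and $\Gamma_0/\Gamma$ is virtually nilpotent.

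(2) A subspace is \emph{periodic} if its stabilizer in $\Gamma_0$ acts
cocompactly on it.
\end{definition}

A periodic subspace is properly immersed in every cover of $\Sigma_0$, and each
subspace $P$ lies in a smallest periodic subspace $\widehat P$ (Section 3).

\begin{theorem}\label{main}
Let $\Gamma_0$ be arithmetic and let $\Sigma$ be a nilpotent cover of
$\Sigma_0$. For every subspace $P$, the closure of the image of $P$ in $\Sigma$
is the image of $\widehat P$. In particular, $P$ is dense in $\Sigma$ if and
only if it is dense in $\Sigma_0$.
\end{theorem}

\begin{theorem}\label{hyp}
In a nilpotent cover of any compact ball quotient, arithmetic or not, every
hyperplane is properly immersed or dense.
\end{theorem}

For $n=2$, Theorem \ref{hyp} covers all the proper subspaces.

\begin{corollary}\label{cor}
Let $\Gamma\bs\BB$ be a nilpotent cover of $\Sigma_0$.

(1) Every $\Gamma$-orbit in the complement of $\overline\BB$ in $\C P^n$ is
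discrete or dense.

(2) Let $\Gamma_0$ be arithmetic, and let $H\cong SU(1,1)$ be the standard
subgroup preserving a complex geodesic. An $H$-orbit is dense in $\Gamma\bs G$
if and only if its image is dense in $\Gamma_0\bs G$.
\end{corollary}

\begin{remark}
The main difficulty is to make a complex geodesic return to a compact part of
$\Sigma$. We use that the harmonic $1$-forms of a compact K\"ahler manifold
remain harmonic on complex curves. This has no analogue for real geodesic
planes, and we prove nothing about them.
\end{remark}

Section 2 fixes the notation. Section 3 shows how to stay away from all the
periodic subspaces at once. In Section 4 we construct compact sets with
abundant unipotent returns. The two theorems are proved in Section 5, by the
method of minimal sets and polynomial divergence of G.~Margulis \cite{Mar}, in
the relative form of \cite{MMO1,LO}. Section 6 contains the proof of Corollary
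\ref{cor} and some examples.

\section{Conventions}

In Sections 2 to 4 we also allow $n=1$. Give $\C^{n+1}$, with basis
$e_0,\dots,e_n$, the Hermitian form
$$\langle x,y\rangle=x_0\bar y_n+x_n\bar y_0+\sum_{0<j<n}x_j\bar y_j.$$
Then $\BB$ is the set of negative lines and $\partial\BB$ that of isotropic
lines. The span of $e_1,\dots,e_{n-1}$ is denoted by $\C^{n-1}$. Put
$\infty=[e_0]$, $0=[e_n]$ and $o=[e_n-e_0]$, and let $\ell$ be the complex
geodesic through these points.

The stabilizer of $\infty$ is $NAM$. Here $M=U(n-1)$ acts on $\C^{n-1}$ and
fixes $e_0$ and $e_n$. The group $A$ consists of the elements $a_t$ which
multiply $e_0$ by $e^{-t}$ and $e_n$ by $e^t$, and fix $\C^{n-1}$. The
Heisenberg group $N$ consists of the unipotent elements $\nu(w,s)$, for
$w\in\C^{n-1}$ and $s\in\R$, where
$$\nu(w,s)e_0=e_0,\qquad \nu(w,s)e_n=e_n+w+(is-|w|^2/2)e_0.$$
Its center is $U=\{\nu(0,s)\}$, and
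$a_t\nu(w,s)a_{-t}=\nu(e^{-t}w,e^{-2t}s)$. The map
\begin{equation}\label{coord}
s+iy\longmapsto \nu(0,s)a_to,\qquad y=e^{-2t},
\end{equation}
is a biholomorphism from the upper half plane onto $\ell$.

For a \emph{real} linear subspace $W$ of $\C^{n-1}$, let $W^\perp$ be its real
orthogonal complement and $M_W$ its stabilizer in $M$. Put
$$N_W=\{\nu(w,s)\mid w\in W,\ s\in\R\},\qquad \partial_W=N_W\cdot0\cup\{\infty\}.$$
The normalizer of $N_W$ in $G$ is $NAM_W$. Let $P_W$ be the subspace spanned by
$e_0$, $e_n$ and $W$. If $W$ is complex, $P_W$ is the union of the $\nu\ell$,
$\nu\in N_W$, and its boundary is $\partial_W$.

Polynomials and Lebesgue measure on $N_W$ refer to the coordinates $(w,s)$.
Left and right translations are affine and preserve the measure. Put
$$O_r=\{\nu(w,s)\in N_W\mid |w|\leq r,\ |s|\leq r^2\},\qquad O=O_1.$$
Then $O_r^{-1}=O_r$ and $O_rO_{r'}\subset O_{r+r'}$. We use the Remez
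inequality \cite{BG}: if $f$ is a real polynomial of degree at most $D$ and
$J\subset O_r$ has relative measure $\epsilon>0$, then
\begin{equation}\label{remez}
\sup_{O_r}|f|\leq (C/\epsilon)^D\sup_J|f|,
\end{equation}
where $C$ depends only on $n$. Fix a smooth probability density $\chi$
supported in $[-1,1]$. Let $\lambda$ be the probability measure on $O$ for
which $w$ is uniform in the unit ball of $W$, and $s$ is independent of $w$
with density $\chi$.

Finally put $X=\Gamma\bs G$ and $X_0=\Gamma_0\bs G$. A lift of $z\in X$ to $G$
is denoted by $\tilde z$. Functions on $X_0$ or $\Sigma$ are also regarded as
functions on $X$ and on $G$.

\section{Periodic subspaces}

Since $\Gamma_0$ is cocompact, a subspace is periodic if and only if its
$\Gamma_0$-translates form a locally finite family. So if two periodic
subspaces contain $P$, their intersection is periodic, and $\widehat P$ is well
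defined. There are countably many periodic subspaces, since each is determined
by its finitely generated stabilizer.

Arithmeticity will be used only through the following standard fact.

\begin{lemma}\label{arith}
An arithmetic lattice $\Gamma_0$ has the following property.

$(*)$ If a subgroup $\Delta$ of $\Gamma_0$ has at least three limit points, the
subspace spanned by its limit set is periodic.
\end{lemma}

\begin{proof}
We may pass to a subgroup of finite index. Then $\Ad\Gamma_0$ preserves a form
$\mathfrak g_k$ of $\mathfrak g=\mathfrak{su}(n,1)$ over a totally real field
$k$, preserves a lattice over the integers of $k$ in it, and is bounded at the
other real places. So the orbit of any element of $\mathfrak g_k$ is closed and
discrete in $\mathfrak g$. The space $\mathfrak z$ of $\Ad\Delta$-fixed vectors
has a basis in $\mathfrak g_k$. If $L$ is the pointwise stabilizer of
$\mathfrak z$, it follows that $\Gamma_0L$ is closed. Thus $\Gamma_0\cap L$ is
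cocompact in $L$.

Let $E\subset\C^{n+1}$ be the span of the limit set. We may assume that $E$ is
proper. It is spanned by the attracting lines of the elements of $\Delta$,
which are eigenlines of any $\Xi\in\mathfrak z$. Distinct isotropic lines are
not orthogonal, so any two of the corresponding eigenvalues satisfy
$\mu+\bar\mu'=0$. There are at least three lines, and therefore $\Xi$ is scalar
on $E$. Hence $L$ contains $U(E)$. Also $\mathfrak z$ contains an operator
whose eigenspaces are $E$ and $E^\perp$, so $L$ preserves $E$. Thus $L$ acts
transitively on the subspace given by $E$, which is therefore periodic.
\end{proof}

\begin{definition}
A point $x\in X$ is \emph{regular} if $\tilde x\ell$ lies in no periodic
subspace other than $\BB$.
\end{definition}

Regularity depends only on the image of $x$ in $X_0$ and is invariant under
$AUM$. The next lemma gives a Margulis function, as in \cite{EMM}, for all the
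periodic subspaces together.

\begin{lemma}\label{marg}
Fix $W$ and a regular point $x$. There are a constant $C_0$ and a lower
semicontinuous function $\Phi:X_0\to[0,\infty]$, finite at $x$ and infinite at
the nonregular points, with the following property. For each $\Lambda$ there is
$t(\Lambda)$ such that
$$\int_O\Phi(y\nu a_t)\,d\lambda(\nu)\leq C_0
\qquad\mbox{if }\ \Phi(y)\leq\Lambda,\ \ t\geq t(\Lambda).$$
\end{lemma}

\begin{proof}
Let $E\subset\C^{n+1}$ be the span of a proper periodic subspace, and $\pi$ the
orthogonal projection to the positive definite space $E^\perp$. Put
$$\delta_E(g)=\max(|\pi ge_0|,|\pi ge_n|).$$
This vanishes exactly when $g\ell$ lies in the subspace. The map
$\nu\mapsto\pi g\nu e_n$ is a polynomial of degree at most $2$, whose norm is
at least $\delta_E(g)/2$ at $1$ or at $\nu(0,1)$. By \eqref{remez}, its norm is
below $\epsilon\delta_E(g)$ on a subset of $O_2$ of measure
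$O(\epsilon^{1/2})$. Also $\delta_E(g\nu a_t)\geq e^t|\pi g\nu e_n|$. Writing
$\mathcal A_tf(g)$ for the mean of $f(g\nu a_t)$ over $\nu\in O_2$, we get
$$\mathcal A_t(\delta_E^{-1/4})\leq Ce^{-t/4}\delta_E^{-1/4},$$
with $C$ independent of $E$. Fix $t_0$ such that $Ce^{-t_0/4}\leq1/2$ and
$2\sum_{j\geq1}e^{-jt_0}\leq1$.

Let $\Phi_E(g)$ be the sum of $\delta_{E'}(g)^{-1/4}$ over the translates
$E'\in\Gamma_0E$ with $\delta_{E'}(g)<1$. If $\delta_{E'}(g\nu a_t)<1$ for some
$\nu\in O_2$ and $t\leq2t_0$, the subspace given by $E'$ passes within a
bounded distance of $go$. The number of such $E'$ is bounded by a constant
$b_E$ independent of $g$. Hence
$\mathcal A_t\Phi_E\leq\Phi_E/2+b_E$ for $t_0\leq t\leq2t_0$. Put
$\Phi=\sum c_E\Phi_E$, where $c_E>0$ are so small that $\sum c_Eb_E\leq1$ and
$\Phi(x)<\infty$. Then $\mathcal A_t\Phi\leq\Phi/2+1$ for the same $t$.

Write $t=t_1+(k-1)t_0$ with $t_0\leq t_1<2t_0$, and take $\nu_1,\dots,\nu_k$
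independent and uniform in $O_2$. By iteration, the mean of $\Phi$ at
$$y\nu_1a_{t_1}\nu_2a_{t_0}\cdots\nu_ka_{t_0}=y\nu_1\nu'a_t$$
is at most $2^{-k}\Phi(y)+2$. Here $\nu'\in O$ is independent of $\nu_1$, and
$O\subset O_2\nu'$. Since $\lambda$ has a bounded density, the integral in the
lemma is at most a constant times $2^{-k}\Phi(y)+2$.
\end{proof}

\section{Thick sets}

The following notion adapts the thickness of \cite{MMO1} to $N_W$.

\begin{definition}
A nonempty compact $A$-invariant set $\Omega\subset X$ is
\emph{$(W,D)$-thick} if there is $\kappa>0$ such that
\begin{equation}\label{thick}
\max\{|f(\nu)|\mid\nu\in O,\ z\nu\in\Omega\}\geq\kappa\sup_O|f|
\end{equation}
for all $z\in\Omega$ and all real polynomials $f$ on $N_W$ of degree at most
$D$.
\end{definition}

By the $A$-invariance, \eqref{thick} also holds with any $O_r$ in place of $O$.

\begin{proposition}\label{exist}
For any $W$ and $D$ and any regular point $x$, there is a $(W,D)$-thick set
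$\Omega$ such that for each $z\in\Omega$,

(a) $z=\lim x\xi_ja_{t_j}$ for some $\xi_j\in N_W$ and $t_j\to\infty$;

(b) $zN_W$ contains a regular point.
\end{proposition}

Arithmeticity is not assumed here. Replacing $\Gamma_0$ by a subgroup of finite
index containing $\Gamma$, we may suppose that $Q=\Gamma_0/\Gamma$ is torsion
free and nilpotent. Let $\alpha:Q\to\Z^d$ be its abelianization modulo torsion.
By Hodge theory each coordinate of $\alpha$ is represented on $\Sigma_0$ by the
real part of a closed holomorphic $1$-form. Integration gives a Lipschitz map
$$F:\Sigma\to\R^d,\qquad F(q\zeta)=F(\zeta)+\alpha(q)\quad(q\in Q),$$
which is harmonic on every complex geodesic. If $d=0$ then $X$ is compact, and
the conditions on $F$ below are to be omitted.

Let $\Phi$ be given by Lemma \ref{marg}. We first show that $F$ can be pushed
in any direction while $\Phi$ stays bounded. The computation is of the kind
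used for Bloch functions in \cite{Mak,Ro}.

\begin{lemma}\label{steer}
There are $c>0$ and $\Lambda\geq\Phi(x)$ such that the following holds for all
large $T$. If $\Phi(z)\leq\Lambda$ and $\theta\in\R^d$ is a unit vector, then
the set of $\nu\in O$ satisfying
\begin{equation}\label{move}
\Phi(z\nu a_T)\leq\Lambda,\qquad\theta\cdot(F(z\nu a_T)-F(z))\geq1
\end{equation}
has $\lambda$-measure at least $c$.
\end{lemma}

\begin{proof}
For $d=0$ this follows from Lemma \ref{marg}, so let $d>0$. For $g\in G$,
regard $\theta\cdot F|_{g\ell}$ as a function on the upper half plane by
\eqref{coord}, and let $\omega_\theta(g)$ be the squared norm of its gradient
at $i$. This is a continuous function of $(g,\theta)\in X_0\times S^{d-1}$.

Suppose that $z$ is regular and $\omega_\theta(za_t)=0$ for $0\leq t\leq1$. The
gradient of a harmonic function is antiholomorphic, so $\theta\cdot F$ is
constant on $\tilde z\ell$. By Ratner's theorem, the tangent lines of a complex
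geodesic lying in no proper periodic subspace are dense in the projectivized
tangent bundle of $\Sigma_0$; see \cite[\S3.3]{KM} or \cite[\S3]{ADM}. Hence
$\theta\cdot F$ is constant, which is absurd. The set $\{\Phi\leq2C_0\}$ is
compact in $X_0$ and consists of regular points. So there is $\epsilon_0>0$
such that
\begin{equation}\label{energy}
\int_0^1\omega_\theta(za_t)\,dt\geq\epsilon_0
\qquad\mbox{if }\ \Phi(z)\leq2C_0,\ \ |\theta|=1.
\end{equation}

Now let $\Lambda$ be arbitrary and $\Phi(z)\leq\Lambda$. The implied constants
below do not depend on $\Lambda$, $z$, $\theta$ or $T$. For $w$ in the unit
ball of $W$, the function
$$h(s+iy)=\theta\cdot\big(F(z\nu(w,s)a_t)-F(z)\big),\qquad y=e^{-2t},$$
is harmonic, and $y^2|\nabla h|^2=\omega_\theta(z\nu(w,s)a_t)$ is bounded. For
$|s|\leq1$ and $y\leq1$ we have $h=O(1+\log(1/y))$. Put
$I_k(y)=\int h(s+iy)^k\chi(s)\,ds$ for $k=1,2,4$. Integration by parts gives
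$$I_k''=k(k-1)\int h^{k-2}|\nabla h|^2\chi\,ds-\int h^k\chi''\,ds.$$
By Taylor's formula at $y=1$,
$$I_k(y)=k(k-1)\int_y^1(\tau-y)\int(h^{k-2}|\nabla h|^2)(s+i\tau)\chi(s)
\,ds\,d\tau+O(1).$$
This gives in turn $I_1=O(1)$, $I_2=O(1+\log(1/y))$ and
$I_4=O(1+\log^2(1/y))$. Using $\tau-y\geq\tau/2$ for $\tau\geq2y$, it also
gives
$$I_2(e^{-2T})\geq2\int_0^{T-1}\!\!\int\omega_\theta(z\nu(w,s)a_t)\chi(s)
\,ds\,dt-O(1).$$

Let $\psi(\nu)=\theta\cdot(F(z\nu a_T)-F(z))$, and write $\mathbf E$ for the
integral against $\lambda$. Averaging over $w$, we get
$$\mathbf E\psi=O(1),\qquad\mathbf E\psi^2=O(T),\qquad\mathbf E\psi^4=O(T^2).$$
For $t\geq t(\Lambda)$, Lemma \ref{marg} shows that $\Phi(z\nu a_t)\leq2C_0$ on
a set of $\lambda$-measure at least $1/2$. By \eqref{energy}, for large $T$,
$$\mathbf E\psi^2\geq\epsilon_0(T-t(\Lambda)-2)-O(1)\geq\epsilon_0T/2.$$
H\"older's inequality yields
$\mathbf E|\psi|\geq(\mathbf E\psi^2)^{3/2}(\mathbf E\psi^4)^{-1/2}
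\geq c_1\sqrt T$, with $c_1>0$ independent of $\Lambda$. Since
$\mathbf E\psi=O(1)$, we have for large $T$
$$c_1\sqrt T/3\leq\mathbf E\max(\psi,0)
\leq1+(\mathbf E\psi^2)^{1/2}\lambda\{\psi\geq1\}^{1/2}.$$
Thus $\lambda\{\psi\geq1\}\geq2c$ for large $T$, with $c>0$ independent of
$\Lambda$. Finally take $\Lambda=\max(\Phi(x),C_0/c)$. By Lemma \ref{marg}, the
first condition of \eqref{move} fails on a set of measure at most $c$.
\end{proof}

Next we show that control of $F$ gives control of the position in $\Sigma$.

\begin{lemma}\label{rule}
Given $\zeta_0\in\Sigma$ and $\rho>0$, there are a bounded set
$K\subset\Sigma$ and a rule assigning a unit vector $\theta_j$ to each sequence
$\zeta_0,\dots,\zeta_j$, with the following property. A sequence stays in $K$
as long as its steps have length at most $\rho$ and satisfy
$\theta_j\cdot(F(\zeta_{j+1})-F(\zeta_j))\geq1$.
\end{lemma}

\begin{proof}
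Let $\rho_1\geq1$ bound the change of $F$ in one step. To \emph{aim at}
$b\in\R^d$ means to take $\theta_j$ in the direction of $b-F(\zeta_j)$ until
$|b-F|\leq\rho_1^2$. Each such step decreases $|b-F|^2$ by at least $\rho_1^2$.

Using a bounded fundamental domain, give each point of $\Sigma$ a
\emph{position} in $Q$. Then $F$ differs from $\alpha$ of the position by a
bounded amount. Let $|\cdot|$ be a word length on $Q$, and $k$ the nilpotency
class. The rule proceeds in rounds. A round begins with one step for an
arbitrary $\theta_j$. Let $q_0$ be the position reached, and let
$p_0=q_0,p_1,\dots,p_L=1$ be a shortest path in the Cayley graph. Aim
successively at $\alpha(p_1),\dots,\alpha(p_L)$. Each of these legs takes a
bounded number of steps. Let $q_j$ be the position after the $j$-th leg. It is
enough to prove
\begin{equation}\label{short}
|q_L|=O(1+L^{1-1/k}).
\end{equation}
Indeed the values of $L$ in successive rounds are then bounded, and a round has
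$O(1+L)$ steps.

The vectors $\alpha(p_j^{-1}q_j)$ are bounded. Choose bounded $r_j\in Q$ with
the same images under $\alpha$, and $r_0=1$. The elements
$$c_j=r_{j-1}(q_{j-1}^{-1}q_j)r_j^{-1}(p_j^{-1}p_{j-1})$$
are bounded and lie in $\ker\alpha$. The following product telescopes:
\begin{equation}\label{tele}
q_Lr_L^{-1}=\prod_{j=1}^Lp_{j-1}c_jp_{j-1}^{-1}.
\end{equation}
Write the Malcev Lie algebra of $Q$ as
$\mathfrak q_1\oplus\dots\oplus\mathfrak q_k$, where
$\bigoplus_{i\geq m}\mathfrak q_i$ is the $m$-th term of the lower central
series. By \cite{Gu}, $1+|q|$ is comparable to
$1+\max_i\|(\log q)_i\|^{1/i}$. Since $|p_j|\leq L$ and $(\log c_j)_1=0$, the
logarithm of each factor in \eqref{tele} has first component zero and $i$-th
component $O(L^{i-2})$. In the Campbell--Hausdorff formula for the product
there are at most $L^m$ brackets of order $m\leq k$, with bounded coefficients.
Each has $i$-th component $O(L^{i-2m})$. So the logarithm of the product has
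$i$-th component $O(L^{i-1})$, which gives \eqref{short}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We build a Cantor-like set of bounded orbits step by step, as in \cite{KlM}.
Take $T$ large and put $\sigma(\nu)=a_T\nu a_{-T}$. For $\nu_1,\nu_2,\ldots\in
O$ put $x_0=x$ and $x_k=x_{k-1}\nu_ka_T$. Call the sequence \emph{admissible}
if every step satisfies \eqref{move}, with $\theta$ given by the rule of Lemma
\ref{rule}. All the $x_k$ then lie in one compact set of regular points. By
Lemma \ref{steer}, the set $J$ of admissible continuations of a finite
admissible sequence has $\lambda(J)\geq c$.

To an infinite admissible sequence associate
$$\eta_k=\nu_{k+1}\sigma(\nu_{k+2})\sigma^2(\nu_{k+3})\cdots\in O_2,
\qquad\xi=\eta_0.$$
Then $x\xi a_{kT}=x_k\eta_k$. Let $\mathcal C$ be the set of all these $\xi$,
and $\Omega$ the set of limits of $x\xi_ja_{t_j}$ with $\xi_j\in\mathcal C$ and
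$t_j\to\infty$. It is nonempty, compact and $A$-invariant, and satisfies (a).
Each of its points has the form $z'\eta a_\tau$ with $z'$ regular and
$\eta\in N_W$, which gives (b).

To prove \eqref{thick}, fix $\xi\in\mathcal C$ and $t\geq0$, and choose $k$
with $\tau=kT-t\in[T,2T)$. Let $J$ be the set of continuations of the first $k$
terms of the sequence of $\xi$. Extend each $\nu\in J$ to an infinite
admissible sequence. Its $k$-th tail is $\nu'=\nu\sigma(\eta)$ for some
$\eta\in O_2$. Let $J'\subset O_2$ be the set of these $\nu'$. Since
$\nu'$ is within $O(e^{-T})$ of $\nu$, it follows from \eqref{remez} that
$$\sup_{J'}|f|\geq\kappa_0\sup_O|f|\qquad(\deg f\leq D),$$
provided that $T$ is large in terms of $c$ and $D$. Here $\kappa_0>0$ depends
only on $c$, $D$ and $W$.

The affine map $\beta(\nu')=a_\tau\eta_k^{-1}\nu'a_{-\tau}$ sends $O_2$ into
$O$, and $x\xi a_t\beta(\nu')\in x\mathcal Ca_t$ for $\nu'\in J'$. The maps
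$\beta$ range over a compact family of invertible affine maps. Applying the
last inequality to $f\circ\beta$, we find $\kappa>0$, independent of $\xi$, $t$
and $f$, such that
$$\sup\{|f(\nu)|\mid\nu\in O,\ x\xi a_t\nu\in x\mathcal Ca_t\}
\geq\kappa\sup_O|f|.$$
Passing to the limit gives \eqref{thick}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{hyp}}

Let $Y$ be a closed $AUM$-invariant subset of $X$. The set
$$Y_W=\{y\in X\mid yN_W\subset Y\}$$
is closed and invariant under $N_WAM_W$, and $Y_{\{0\}}=Y$. We say that
$z\in Y_W$ \emph{admits an arc} if there is a nonconstant real analytic curve
$c:I\to W^\perp$, defined on an open interval, such that
$0\in\overline{c(I)}$ and $z\nu(c(t),0)\in Y_W$ for all $t\in I$.

\begin{lemma}\label{grow}
Let $z\in Y_W$ admit an arc. Assume that $zN_W$ contains a regular point, or
that $W$ is a complex hyperplane of $\C^{n-1}$. Then $Y_{W'}$ contains a
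regular point for some $W'\supsetneq W$.
\end{lemma}

\begin{lemma}\label{isol}
For each $W$ there is $D$ with the following property. Let $\Omega\subset Y_W$
be $(W,D)$-thick and $M_W$-invariant, and assume that no point of $\Omega$
admits an arc. Then $W$ is complex, and there is $z\in\Omega$ such that

(i) every $g\in G$ close to $1$ with $zg\in Y_W$ preserves $P_W$;

(ii) the stabilizer of $\tilde zP_W$ in $\Gamma$ has at least three limit
points, and its limit set spans $\tilde zP_W$.
\end{lemma}

We first deduce the theorems from these lemmas. Suppose that $Y$ contains a
regular point, and let $W$ be maximal for inclusion among the subspaces for
which $Y_W$ contains a regular point. Proposition \ref{exist} gives a thick set
$\Omega\subset Y_W$ with property (b), and we replace it by $\Omega M_W$. By
Lemma \ref{grow} none of its points admits an arc. Hence Lemma \ref{isol}
applies, and $W$ is complex. If $W=\C^{n-1}$, then $Y$ contains an orbit of
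$NAM$. In that case $Y=X$, because the nontrivial normal subgroup $\Gamma$ of
$\Gamma_0$ acts minimally on $\partial\BB=G/NAM$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(*)$, and let $z$ be given by Lemma \ref{isol}. By (ii) the subspace
$\tilde zP_W$ is periodic. It contains $\tilde z\nu\ell$ for every
$\nu\in N_W$, so by (b) it is $\BB$. Thus $W=\C^{n-1}$. We have shown that
\begin{equation}\label{dense}
\mbox{under $(*)$, the orbit $xAUM$ of any regular point is dense in $X$.}
\end{equation}

Now let $P$ be a subspace. The image of $\widehat P$ in $\Sigma$ is closed, so
we need only show that $P$ is dense in it. We may assume
$\dim\widehat P\geq2$. The stabilizer $\Gamma_1$ of $\widehat P$ in $\Gamma_0$
is a torsion free cocompact lattice in the automorphism group of $\widehat P$.
It inherits $(*)$, and $\Gamma_1/(\Gamma\cap\Gamma_1)$ is virtually nilpotent.
None of the countably many proper periodic subspaces of $\widehat P$ contains
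$P$. So some point of $P$ lies in none of them, and a complex geodesic of $P$
through that point comes from a regular point for $\Gamma_1$. By \eqref{dense}
it is dense in $(\Gamma\cap\Gamma_1)\bs\widehat P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $W_1$ be a complex hyperplane of $\C^{n-1}$ and $H_1$ the stabilizer of
$P_{W_1}$ in $G$. Write the given hyperplane as $\tilde xP_{W_1}$. We may
assume that it is not periodic. Then one of its points lies in no proper
periodic subspace, so $xN_{W_1}$ contains a regular point. Put
$Y^1=\overline{xH_1}$ and $Y=Y^1M$. Since $M$ commutes with $AU\subset H_1$,
the set $Y$ is closed and $AUM$-invariant, and $Y^1\subset Y_{W_1}$. Choose the
maximal subspace $W$ above so that it contains $W_1$. If $W=\C^{n-1}$, then
$Y=X$ and the hyperplane is dense. Otherwise $W=W_1$, since $W$ is complex.

In the latter case take any $y\in Y^1$. There is an $M_W$-invariant thick set
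in $\overline{yH_1}$. Indeed, if $\tilde yP_W$ is not periodic, apply
Proposition \ref{exist} to a regular point of $yN_W$. If it is periodic, apply
the proposition to the ball $\tilde yP_W$ and its stabilizers in $\Gamma_0$ and
$\Gamma$, and pull the resulting set back to $yH_1$; the map
$H_1\to PU(n-1,1)$ has compact kernel. In both cases saturate by $M_W$.

By Lemma \ref{grow} no point of this set admits an arc. By Lemma \ref{isol}(i)
there is $z\in\overline{yH_1}$ such that $zH_1$ contains a neighbourhood of $z$
in $Y^1$. Hence $yH_1=zH_1$ is open in $Y^1$. All the orbits in $Y^1$ being
open, $xH_1$ is closed. The $\Gamma$-orbit of the hyperplane in $G/H_1$ is thus
closed and countable, and therefore discrete. This means that the hyperplane is
properly immersed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grow}]
Put $y(t)=z\nu(c(t),0)$. We claim that $y(t)N_W$ contains a regular point for
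all but countably many $t$. In the first case we may assume that $z$ is
regular, since $N_W$ is normal in $N$. For a proper periodic subspace $P$, the
condition $\tilde z\nu(c(t),0)\ell\subset P$ is analytic in $t$. It does not
hold for all $t$, because $0\in\overline{c(I)}$, so it holds for countably many
$t$. In the second case distinct values of $c$ give distinct hyperplanes
$\tilde z\nu(c(t),0)P_W$, and only countably many of them are periodic. The
claim follows.

Choose $t_0$ with $v=c'(t_0)\neq0$ and a regular point $y\in y(t_0)N_W$. Let
$y'=\lim y\xi_ja_{t_j}$ be a point of the set given by Proposition \ref{exist}.
Since $N/N_W$ is abelian, for all $t\in I$ we have
$$y\xi_ja_{t_j}\,\nu\big(e^{t_j}(c(t)-c(t_0)),0\big)\in Y_W.$$
Taking $t=t_0+\tau e^{-t_j}$ and passing to the limit, we get
$y'\nu(\tau v,0)\in Y_W$ for all $\tau\in\R$. Thus $y'\in Y_{W'}$ for
$W'=W+\R v$. By (b), the subset $y'N_W$ of $Y_{W'}$ contains a regular point.
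\end{proof}

\begin{proof}[Proof of Lemma \ref{isol}]
Since $N_W$ is a unipotent algebraic group, Chevalley's theorem gives a finite
dimensional real representation of $G$ and a vector $p$ whose stabilizer is
$N_W$. The orbit $Gp$ is locally closed and homeomorphic to $G/N_W$. Fix an
$M$-invariant Euclidean norm. Let $D\geq4$ be at least twice the degree of the
polynomial maps $\nu\mapsto\nu^{-1}p'$ on $N_W$, for all vectors $p'$.

By the compactness of $\Omega$, there is a set $Z$ which is minimal among the
closed $N_W$-invariant subsets of $Y_W$ meeting $\Omega$. Every point of
$Z\cap\Omega$ has a dense $N_W$-orbit in $Z$. Let $R=NAM_W$ be the normalizer
of $N_W$, and consider the closed semigroup
$$S=\{q\in R\mid Zq\subset Z\}\supset N_W.$$
If $z\in Z\cap\Omega$, $q\in R$ and $zq\in Z$, then
$Zq=\overline{zqN_W}\subset Z$, so $q\in S$.

\smallskip
{\sc Step 1.} \emph{There are $z_j\in Z\cap\Omega$ and $g_j\to1$ with
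$z_jg_j\in Z$ and $g_j\notin NAM$.}

Take $z\in Z\cap\Omega$. By thickness, $\{\nu\in N_W\mid z\nu\in\Omega\}$ is
unbounded. Choose $\nu_j$ in this set such that
$\nu_j^{-1}\nu_{j+1}\to\infty$ and $z_j=z\nu_j$ converges. Then
$z_jg_j=z_{j+1}$ for some $g_j\to1$. The element $\nu_jg_j\nu_{j+1}^{-1}$ is
conjugate to an element of $\Gamma$. If $g_j\in NAM$, it has the same
$A$-component as $g_j$, so its translation length is small. For large $j$ it is
then trivial, since $\Sigma_0$ is compact. This contradicts
$\nu_j^{-1}\nu_{j+1}\to\infty$.

\smallskip
{\sc Step 2.} \emph{$S$ contains elements outside $N_WM_W$ arbitrarily close
to $1$.}

The polynomial $\varphi_j(\nu)=\nu^{-1}g_jp$ on $N_W$ is not constant, since
$g_j\notin R$. Choose $r_j$ with $\sup_{O_{r_j}}\|\varphi_j-p\|=1$. Then
$r_j\to\infty$. Let $\sigma_j$ be the automorphism
$\nu(w,s)\mapsto\nu(r_jw,r_j^2s)$. Along a subsequence,
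$\varphi_j\circ\sigma_j$ converges to a nonconstant polynomial $\varphi$ with
$\varphi(1)=p$. For $\nu_0\in N_W$ we have
$$\nu_0\varphi_j(\sigma_j(\nu))
=\varphi_j\circ\sigma_j\big(\nu\,\sigma_j^{-1}(\nu_0^{-1})\big)
\longrightarrow\varphi(\nu).$$
So the values of $\varphi$ are fixed by $N_W$. As $\varphi$ is unbounded,
$f=\|\varphi\|^2-\|p\|^2$ is a nonzero polynomial, of degree at most $D$.

Let $\mathcal V$ be a compact neighbourhood of $1$ in $G$, and let $\epsilon>0$
be small. By thickness there are $\nu_j'\in O_\epsilon$ such that
$z_j'=z_j\sigma_j(\nu_j')\in Z\cap\Omega$ and
$|f(\nu_j')|\geq\kappa\sup_{O_\epsilon}|f|$. For large $j$ the vector
$\sigma_j(\nu_j')^{-1}g_jp$ of $Gp$ is close to $p$, so it equals $q_jp$ with
$q_j\in\mathcal V$. Then $z_j'q_j\in z_jg_jN_W\subset Z$. Passing to limits, we
get $z'\in Z\cap\Omega$, $q\in\mathcal V$ and $\nu'\in O_\epsilon$ with
$$z'q\in Z,\qquad qp=\varphi(\nu'),\qquad f(\nu')\neq0.$$
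Since $N_W$ fixes $qp$, we have $q\in R$, and hence $q\in S$. Since
$\|qp\|\neq\|p\|$, we have $q\notin N_WM_W$.

\smallskip
{\sc Step 3.} \emph{The set $\Omega'=(Z\cap\Omega)M_W$ is $(W,D)$-thick, and}
\begin{equation}\label{gap}
z\nu(v,0)\notin Y_W\qquad\mbox{for }\ z\in\Omega',\ \ v\in W^\perp\setminus\{0\}.
\end{equation}

The semigroup $S_0=S\cap N_WM_W$ is a group, because $S_0/N_W$ is a closed
subsemigroup of a compact group. Choose a complement of its Lie algebra in that
of $R$. Multiplying the elements of Step 2 by elements of $S_0$, we find
nonzero $\Xi_j\to0$ in this complement with $\exp\Xi_j\in S$. A limit $\Xi$ of
$\Xi_j/\|\Xi_j\|$ satisfies $\exp t\Xi\in S$ for $t\geq0$. It is not tangent to
$N_WM_W$, for otherwise it would be tangent to $S_0$.

Write $\exp t\Xi\in\nu(c(t),0)N_WAM_W$, where $c:\R\to W^\perp$ is analytic and
$c(0)=0$. The points of $Z\cap\Omega$ admit no arc, so $c=0$. Thus
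$\exp t\Xi\in N_Wa_{bt}m_t$, where $b\neq0$ and $m_t$ is a one parameter
subgroup of $M_W$. For $t\geq0$, the closed $N_W$-invariant subset
$Za_{bt}m_t$ of $Z$ meets $\Omega$. By minimality it equals $Z$, and then the
same holds for all $t\in\R$. It follows that $\Omega'$ is $A$-invariant. It
inherits \eqref{thick} from $\Omega$, since $Z$ is $N_W$-invariant.

If \eqref{gap} fails, then after conjugation by $M_W$ we have
$z\nu(v,0)\in Y_W$ for some $z\in Z\cap\Omega$ and some nonzero
$v\in W^\perp$. As $zN_W$ is dense in $Z$, we get $Z\nu(v,0)\subset Y_W$.
Therefore
$$z\nu(e^{-bt}m_tv,0)=z\,(a_{bt}m_t)\,\nu(v,0)\,(a_{bt}m_t)^{-1}\in Y_W
\qquad(t\in\R).$$
So $z$ admits an arc, a contradiction.

\smallskip
{\sc Step 4.} \emph{There is a symmetric neighbourhood $\UU$ of $1$ such that
$g^{-1}\partial_W\subset\partial_W$ whenever $z\in\Omega'$, $g\in\UU$ and
$zg\in Y_W$.}

First we show that $g^{-1}\cdot0\in\partial_W$ if $g$ is close enough to $1$.
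Otherwise there are $z_j\in\Omega'$ and $g_j\to1$ with $z_jg_j\in Y_W$ and
$g_j^{-1}\cdot0\notin\partial_W$. By the Bruhat decomposition,
$g_j\in b_j\nu(v_j,0)N_W$, where $b_j\to1$ fixes $0$, and $v_j\in W^\perp$ is
nonzero and tends to $0$. Put $e^{t_j}=1/|v_j|$. Then $a_{-t_j}b_ja_{t_j}\to1$
and
$$z_ja_{t_j}\,(a_{-t_j}b_ja_{t_j})\,\nu(v_j/|v_j|,0)\in Y_W.$$
A limit of these points contradicts \eqref{gap}.

Now let $\UU$ be small, and let $\nu\in O$ satisfy $z\nu\in\Omega'$. Since
$z\nu(\nu^{-1}g\nu)=zg\nu\in Y_W$, what we have just shown gives
$g^{-1}\nu\cdot0\in\partial_W$. An isotropic line $[x]$ lies in $\partial_W$ if
and only if $\bar x_n(x_1,\dots,x_{n-1})\in W$. For $x=g^{-1}\nu e_n$ this is a
system of polynomial equations in $\nu$ of degree at most $4$. By thickness it
holds for all $\nu\in N_W$. Step 4 follows, as $N_W\cdot0$ is dense in
$\partial_W$.

\smallskip
{\sc Step 5.} \emph{Conclusion.}

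Fix $z\in\Omega'$, and let $\Delta$ be the stabilizer of $\tilde z\partial_W$
in $\Gamma$. Let $\nu\in N_W$ satisfy $z\nu\in\Omega'$. The points $z\nu a_j$,
$j\geq0$, stay in the compact set $\Omega'$. So for some $j_0$ and infinitely
many $j$,
$$\tilde z\nu a_j=\gamma_j\tilde z\nu a_{j_0}g_j,\qquad
\gamma_j\in\Gamma,\ \ g_j\in\UU.$$
Step 4 applies to both $g_j$ and $g_j^{-1}$, so $g_j\partial_W=\partial_W$ and
$\gamma_j\in\Delta$. Therefore $\tilde z\nu\cdot0$ is a limit point of
$\Delta$. By thickness there are at least three such points, and a linear form
vanishing on them vanishes on $\tilde zN_We_n$. The limit set lies in the
closed invariant set $\tilde z\partial_W$. Hence it spans $\tilde zP_W$.

A nonelementary subgroup of $\Gamma_0$ fixes no point of $\partial\BB$. So the
stabilizer of $\partial_W$ in $G$ moves $\infty$. It also contains $N_W$, and
hence acts doubly transitively on $\partial_W$. Since
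$\partial\ell\subset\partial_W$, the boundary of the complex geodesic through
any two points of $\partial_W$ lies in $\partial_W$. For $w\in W\setminus\{0\}$
and the two points $0$ and $\nu(w,0)\cdot0$, this boundary contains
$$\Big[e_n+\frac{1+i}2\Big(w-\frac{|w|^2}2e_0\Big)\Big].$$
Thus $iw\in W$, and $W$ is complex. Now $\partial_W$ is the boundary of $P_W$,
so we have proved (ii), and Step 4 gives (i).
\end{proof}

\section{Examples and remarks}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that $A$ has a dense orbit in $X$. For
$\gamma\in\Gamma\setminus\{1\}$, let $L_\gamma$ be the identity component of
the Zariski closure of $\langle\gamma\rangle$. It depends only on the axis of
$\gamma$. The algebraic group generated by all the $L_\gamma$ is normalized by
$\Gamma_0$, so it is the whole group by Borel's density theorem. It is already
generated by $L_{\gamma_1},\dots,L_{\gamma_m}$ for some $\gamma_i$ with
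distinct axes.

Let $\UU_1,\UU_2$ be nonempty open subsets of $G$. The pairs of fixed points of
elements of $\Gamma$ are dense in $\partial\BB\times\partial\BB$. So we may add
two elements to the list, keeping the axes distinct, whose fixed points are
$g_i\cdot0$ and $g_i\cdot\infty$ for some $g_i\in\UU_i$. High powers of all
these elements generate a Zariski dense Schottky group $\Gamma'\subset\Gamma$.
By a theorem of D.~Winter \cite[Theorem 1.1]{Wi}, $A$ is mixing on
$\Gamma'\bs G$ for the finite Bowen--Margulis--Sullivan measure, whose support
consists of the frames with both endpoints in the limit set. This support
contains $g_1$ and $g_2$. Hence $\Gamma\UU_1A$ meets $\UU_2$, and Baire's
theorem gives a point $y$ with $\overline{yA}=X$.

Consequently a closed $A$-invariant set $Y'$ with $Y'M=X$ is equal to $X$, for
it contains some $ym$, and $ymA=yAm$ is dense.

To prove (1), identify the complement of $\overline\BB$ with the space $G/H_1$
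of hyperplanes. The proof of Theorem \ref{hyp} shows that either the orbit is
discrete or $\overline{xH_1}M=X$. In the second case $\overline{xH_1}=X$. To
prove (2), take $H$ preserving $\ell$, so that $AU\subset H$. If the image of
$xH$ is dense in $X_0$, then $x$ is regular. By \eqref{dense} we have
$\overline{xH}M=X$, and so $\overline{xH}=X$. The converse is clear.
\end{proof}

\begin{example}
Let $\Gamma_0$ be a torsion free cocompact arithmetic lattice defined by a
Hermitian form over a CM field. Such lattices exist for every $n$, and have
periodic subspaces of every dimension. By D.~Kazhdan \cite{Ka}, we may assume
after passing to a subgroup of finite index that $b_1(\Gamma_0)>0$. Then
Theorem \ref{main} applies to the commutator subgroup of $\Gamma_0$, and to all
the later terms of its lower central series. These groups have infinite
covolume and limit set $\partial\BB$, so they are geometrically infinite. There
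are also finitely generated examples with $\Gamma_0/\Gamma\cong\Z$ for every
$n\geq2$; see \cite{LP}.
\end{example}

Property $(*)$ was used to pass from a nonelementary stabilizer to a cocompact
one. Its real hyperbolic analogue can fail without arithmeticity. Y.~Benoist
and H.~Oh \cite[Theorem 1.4]{BO} found a plane which is dense in a closed
nonarithmetic $3$-manifold and properly immersed in a geometrically finite
cover of it. We do not know whether a nilpotent cover can behave in this way.

\begin{question}
Does Theorem \ref{main} hold for nonarithmetic cocompact lattices?
\end{question}

By Theorem \ref{hyp}, for $n=2$ this asks only whether a complex geodesic which
is properly immersed in $\Sigma$ must be periodic.

\end{document}
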